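\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\homo}{\mathrm{hom}}

\begin{document}

\title{Algebraic entropy by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shuddhodan's theorem that a self map of a smooth projective variety has the same spectral radius on $\ell$-adic cohomology as on its numerical Gromov algebra. Over the algebraic closure of a finite field, Deligne's theorem lets us write the unsigned trace of any self map as a fixed linear combination of numbers of fixed points, and B\'ezout's theorem bounds these numbers. No moving lemma and no positivity theory for cycles of higher codimension is needed.
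\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a surjective holomorphic self map of a compact K\"ahler manifold $X$. The work of Gromov and Yomdin reduces the computation of its topological entropy to linear algebra.

\begin{thm}[\cite{Gro03,Yom87}]
The spectral radii of $f^*$ on $H^*(X,\C)$ and on $\bigoplus_p H^{p,p}(X)$ agree, and their logarithm is the topological entropy of $f$.
\end{thm}

The comparison of spectral radii has an analogue over any field, with $\ell$-adic cohomology on one side and algebraic cycles on the other. Esnault and Srinivas \cite{ES13} established it for automorphisms of surfaces, where they showed that the iterates of a single ample class suffice. Shuddhodan \cite{Shu19} proved that the spectral radius of a self map of a proper scheme is attained in even degree. For dominant self maps of smooth projective varieties, Truong \cite{Tru25} proved that it is attained on cycles modulo numerical equivalence. Our purpose is to give a simpler proof of the following refinement.

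\begin{thm}[{\cite[Theorem 1.5]{Shu}}]\label{main_intro}
Let $k$ be an algebraically closed field, $\ell \neq \operatorname{char} k$ a prime, and $X$ a smooth projective variety over $k$ with an ample class $[H]$. Let $f \colon X \to X$ be any self map, dominant or not. For every embedding $\tau \colon \Q_\ell \hookrightarrow \C$, the spectral radius of $f^*$ on $H^*(X,\Q_\ell) \otimes_\tau \C$ equals its spectral radius on the numerical Gromov algebra of $(f,[H])$ (Definition \ref{Gromov_def}). In particular it does not depend on $\tau$.
\end{thm}

Xie \cite{Xie} has since obtained a comparison in each degree separately. The results of \cite{Tru25} and \cite{Xie} also apply to certain correspondences. We do not treat these extensions.

The proofs in \cite{Tru25,Shu,Xie} share three ingredients: reduction to a finite field, the Lefschetz trace formula, and Deligne's theorem on the eigenvalues of Frobenius. Their remaining geometric content is an inequality
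\begin{equation}\label{old_bound}
|[\Gamma] \cdot [Z]| \leq C_Z \deg(\Gamma),
\end{equation}
for a fixed middle dimensional cycle $Z$ on $X \times X$ and a varying middle dimensional subvariety $\Gamma$. This takes work, because $\Gamma$ and $Z$ can meet in excess dimension. In \cite[Section 2]{Shu} it is proved by iterating the cone construction of Chow's moving lemma while controlling degrees, and it is then applied to the algebraic K\"unneth components of Katz and Messing. Truong uses the same inequality. Xie needs only the case where $Z$ is the diagonal, and derives it from the theory of pseudo-effective cones in higher codimension \cite{Dan20}. Related eigenvalue bounds, based on norms on cycles, appear in \cite{Hru} and \cite[Appendix B]{SV}.

We keep the three shared ingredients and arrange that no excess intersection occurs. If $X$ is defined over a finite field, with Frobenius $F$, we show that there are constants $a_1,\dots,a_b$ such that
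\begin{equation}\label{identity_intro}
\sum_i \Tr(g^*;H^i(X)) = \sum_{n=1}^{b} a_n \, \#\Fix(F^n \circ g)
\end{equation}
for every self map $g$. The left side carries no signs, so on the iterates of $f$ it detects every non-zero eigenvalue. The right side has no term with $n=0$, so it involves only finite sets, and these are bounded by intersecting $\dim X$ divisors on $X$. Theorem \ref{main_intro} then follows by linear algebra.

The devices behind \eqref{identity_intro} have earlier sources. Separating cohomological degrees by a polynomial in Frobenius is the idea of Katz and Messing \cite{KM74}. Recovering a trace from the fixed points of Frobenius twists goes back, for automorphisms of finite order, to Deligne and Lusztig \cite[Section 3]{DL76}. Fixed points of Frobenius twists were brought into the present subject in \cite{Shu19}, which uses that their number is non-negative. Our contribution is to combine these devices with the elementary upper bound for that number, which makes \eqref{old_bound} unnecessary.

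\section{Some preliminaries on traces and fixed points}

Varieties are integral, and self maps are morphisms over the algebraically closed base field $k$. We fix a prime $\ell$ invertible in $k$ and an embedding $\tau \colon \Q_\ell \hookrightarrow \C$, and we trivialize Tate twists. Put
\[
H^i(X) := H^i(X,\Q_\ell) \otimes_\tau \C, \qquad H^*(X) := \bigoplus_i H^i(X).
\]
Thus $\Tr(g^*;H^*(X))$ denotes the ordinary trace, with no signs. We write $\Fix(g)$ for the set of $x \in X(k)$ with $g(x)=x$.

\subsection{Results needed from \'etale cohomology}

We use the following three theorems.

\begin{thm}[Lefschetz trace formula, {\cite[Cycle, Corollaire 3.7]{SGA}}]\label{Lefschetz}
Let $g$ be a self map of a smooth projective variety $X$ whose graph is transverse to the diagonal, that is, $1$ is not an eigenvalue of the differential of $g$ at any fixed point. Then $\Fix(g)$ is finite, and
\[
\#\Fix(g) = \sum_i (-1)^i \Tr(g^*;H^i(X)).
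\]
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 1.6]{Del74}}]\label{Deligne}
Let $k=\overline{\F}_q$, and let $X \subseteq \P^N_k$ be a smooth projective variety defined over $\F_q$. Let $F \colon X \to X$ raise the coordinates to the $q^{\mathrm{th}}$ power. Then every eigenvalue of $F^*$ on $H^i(X)$ has absolute value $q^{i/2}$.
\end{thm}

\begin{thm}[Smooth and proper base change, {\cite[Chapter VI, Sections 2 and 4]{Mil80}}]\label{base_change}
Let $\pi \colon \mathcal{X} \to S$ be smooth and proper, with $S$ noetherian and $\ell$ invertible on $S$. Then $R^i\pi_*\Q_\ell$ is lisse, and its geometric stalks are the $i^{\mathrm{th}}$ cohomology groups of the geometric fibres. In particular, if $S$ is connected, an $S$-endomorphism of $\mathcal{X}$ has the same trace on $H^i$ of every geometric fibre.
\end{thm}

\subsection{An estimate for traces}

Let $X \subseteq \P^N_k$ be a smooth projective variety of dimension $r$. Let $L=\mathcal{O}_X(1)$, and let $[H]$ be the hyperplane class. For a self map $g$ of $X$, the degree of its graph is
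\begin{equation}\label{delta}
\delta(g) := ([H]+g^*[H])^r = \sum_{j=0}^r \binom{r}{j} [H]^{r-j} \cdot g^*([H]^j).
\end{equation}
Each term of this sum is non-negative, since $L$ and $g^*L$ are globally generated.

The next lemma is a classical form of B\'ezout's inequality (compare \cite[Section 12.3]{Ful98}). We include its proof.

\begin{lem}\label{Bezout}
If $\Fix(g)$ is finite, then $\#\Fix(g) \leq \delta(g)$.
\end{lem}

\begin{proof}
Let $x_0,\dots,x_N$ be the homogeneous coordinates, and let $W \subseteq H^0(X,L \otimes g^*L)$ be spanned by the sections $x_u \otimes g^*x_v - x_v \otimes g^*x_u$. The common zero set of $W$ is $\Fix(g)$. As this set is finite, a general member of $W$ does not vanish identically on any one of finitely many given subvarieties of positive dimension. We can therefore choose $s_1,\dots,s_r \in W$ one after another, so that $\{s_1=\dots=s_j=0\}$ has dimension at most $r-j$ for each $j$. The divisors of $s_1,\dots,s_r$ meet in a finite set containing $\Fix(g)$. Each point of this set contributes at least $1$ to their intersection number, which is $\delta(g)$.
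\end{proof}

\begin{prop}\label{trace_bound}
Suppose that $k$ is an algebraic closure of a finite field. There is a constant $C$ such that every self map $g$ of $X$ satisfies
\[
|\Tr(g^*;H^*(X))| \leq C\,\delta(g).
\]
\end{prop}

\begin{proof}
Choose $q$ such that $X \subseteq \P^N_k$ is defined over $\F_q$, and let $F$ be the Frobenius. Let $P_+$ and $P_-$ be the characteristic polynomials of $F^*$ on the even and the odd part of $H^*(X)$. By Theorem \ref{Deligne}, the polynomials $t$, $P_+(t)$ and $P_-(t)$ are pairwise coprime. The Chinese remainder theorem gives $P \in \C[t]$ with
\[
P \equiv 0 \pmod{t}, \qquad P \equiv 1 \pmod{P_+}, \qquad P \equiv -1 \pmod{P_-}.
\]
Write $P=\sum_{n=1}^{b} a_nt^n$. By the Cayley--Hamilton theorem, $P(F^*)$ acts on $H^i(X)$ as $(-1)^i$.

For $n \geq 1$ the differential of $F^n \circ g$ is zero, so Theorem \ref{Lefschetz} applies to this map. Since $(F^n \circ g)^*=g^* \circ (F^*)^n$, we obtain \eqref{identity_intro}:
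\[
\Tr(g^*;H^*(X)) = \sum_i (-1)^i \Tr\big(g^* \circ P(F^*);H^i(X)\big) = \sum_{n=1}^{b} a_n\,\#\Fix(F^n \circ g).
\]
Now $F^*[H]=q[H]$. Lemma \ref{Bezout} and the non-negativity of the terms of \eqref{delta} give
\[
\#\Fix(F^n \circ g) \leq ([H]+q^n g^*[H])^r \leq q^{nr}\delta(g).
\]
Hence we may take $C=\sum_{n=1}^{b} |a_n|q^{nr}$.
\end{proof}

\section{The Gromov algebra}

Let $k$ again be any algebraically closed field. Let $f$ be a self map of a smooth projective variety $X$ of dimension $r$, and let $[H]$ be the class of an ample divisor. We write $A^*_{\homo}(X)_\Q$ and $A^*_{\num}(X)_\Q$ for the rings of cycles with rational coefficients modulo $\ell$-adic homological equivalence and numerical equivalence. The cycle class map, which respects pullbacks and intersection numbers, embeds the first ring in $H^*(X,\Q_\ell)$. The second is a finite dimensional quotient of the first \cite[Theorem 3.5]{Kle68}.

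\begin{defn}[{\cite[Definition 3.2]{Shu}}]\label{Gromov_def}
The \textit{numerical Gromov algebra} $A^{\Gr}_{\num}$ of $(f,[H])$ is the unital subalgebra of $A^*_{\num}(X)_\Q$ generated by the classes $f^{m*}[H]$ for $m \geq 0$. The same classes generate the \textit{homological Gromov algebra} $A^{\Gr}_{\homo} \subseteq A^*_{\homo}(X)_\Q$.
\end{defn}

Let $\lambda^{\Gr}$ and $\mu$ be the spectral radii of $f^*$ on $A^{\Gr}_{\num}$ and on $H^*(X)$ respectively. Since $f^*$ fixes the unit, $\lambda^{\Gr} \geq 1$. One inequality between them is standard (see for example \cite[Section 2.1]{Xie}).

\begin{lem}\label{easy}
We have $\lambda^{\Gr} \leq \mu$.
\end{lem}

\begin{proof}
Let $B \subseteq H^*(X,\Q_\ell)$ be the $\Q_\ell$-span of the cycle classes. A $\Q_\ell$-linear combination of cycles which vanishes in $B$ has intersection number zero with every cycle. It therefore vanishes in $A^*_{\num}(X)_\Q \otimes \Q_\ell$, where the intersection pairing is non-degenerate. So $B$ surjects onto $A^*_{\num}(X)_\Q \otimes \Q_\ell$, compatibly with $f^*$, and $A^{\Gr}_{\num} \otimes \C$ is an $f^*$-equivariant subquotient of $H^*(X)$.
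\end{proof}

We can now prove Theorem \ref{main_intro}, which we restate in this notation.

\begin{thm}\label{main}
For every $\tau$ we have $\mu=\lambda^{\Gr}$.
\end{thm}

\begin{proof}
Replacing $[H]$ by a positive multiple does not change $A^{\Gr}_{\num}$, so we may assume that it is the hyperplane class of an embedding $X \subseteq \P^N_k$. We first show that there is a constant $C$ with
\begin{equation}\label{iterates}
|\Tr(f^{m*};H^*(X))| \leq C\,\delta(f^m) \qquad \text{for all } m \geq 0.
\end{equation}

Choose a finitely generated subring $R \subseteq k$ containing $1/\ell$, such that $X$ and $f$ come from a closed subscheme $\mathcal{X} \subseteq \P^N_R$, smooth over $R$ with geometrically integral fibres, and an $R$-endomorphism of $\mathcal{X}$. For each $m$, the trace in \eqref{iterates} is the same on all geometric fibres over $\Spec R$, by Theorem \ref{base_change}. So is $\delta(f^m)$, because $\delta(f^m)/r!$ is the leading coefficient of the Hilbert polynomial of $L \otimes f^{m*}L$, and Hilbert polynomials are constant in flat families. A closed point of $\Spec R$ has finite residue field. Proposition \ref{trace_bound}, applied to the geometric fibre over such a point, proves \eqref{iterates}.

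We return to $X$ over $k$. The classes $[H]^j$ lie in $A^{\Gr}_{\num}$. By \eqref{delta}, the number $\delta(f^m)$ is therefore a linear combination, with coefficients independent of $m$, of the matrix entries of $(f^*)^m$ on $A^{\Gr}_{\num}$. The Jordan normal form shows that $\delta(f^m)=O(s^m)$ for every $s>\lambda^{\Gr}$. By \eqref{iterates}, the power series
\[
\sum_{m \geq 0} \Tr(f^{m*};H^*(X))\,z^m
\]
converges for $|z|<1/\lambda^{\Gr}$. Near the origin its sum is $\sum_\alpha (1-\alpha z)^{-1}$, where $\alpha$ runs over the eigenvalues of $f^*$ on $H^*(X)$ with multiplicity. This rational function has a pole at $1/\alpha$ for every eigenvalue $\alpha \neq 0$, so $|\alpha| \leq \lambda^{\Gr}$. Thus $\mu \leq \lambda^{\Gr}$, and Lemma \ref{easy} completes the proof.
\end{proof}

The formulation in \cite[Theorem 3.7]{Shu} also covers the algebras that lie between $A^{\Gr}_{\num}$ and the cohomology. This follows formally. We do not assume that $A^*_{\homo}(X)_\Q$ is finite dimensional. For an operator annihilated by a non-zero rational polynomial, the spectral radius means the largest absolute value of a complex root of its minimal polynomial.

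\begin{cor}
On each of $A^{\Gr}_{\homo}$, $A^*_{\homo}(X)_\Q$ and $A^*_{\num}(X)_\Q$, the operator $f^*$ is annihilated by a non-zero rational polynomial and has spectral radius $\lambda^{\Gr}$.
\end{cor}

\begin{proof}
Let $\alpha$ be an eigenvalue of $f^*$ on $H^*(X)$. For any field automorphism $\sigma$ of $\C$, Theorem \ref{main} applied to $\sigma \circ \tau$ gives $|\sigma(\alpha)| \leq \lambda^{\Gr}$. The orbit of a transcendental number is unbounded, so $\alpha$ is algebraic, and all its conjugates have absolute value at most $\lambda^{\Gr}$. The product of the minimal polynomials over $\Q$ of these eigenvalues, taken with multiplicity, annihilates $f^*$ on $H^*(X)$. It then annihilates $f^*$ on the three algebras, which are equivariant subquotients of $H^*(X)$ as a $\Q$-vector space. So the three spectral radii are at most $\lambda^{\Gr}$. They are at least $\lambda^{\Gr}$, since each algebra has $A^{\Gr}_{\num}$ as an equivariant subquotient.
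\end{proof}

\end{document}
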